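\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ir}{^{\mathrm{ir}}}

\begin{document}

\title{Massless, String Localized Quantum Fields\\ Without Analyticity Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the massless states that a covariant, string-localized quantum field can create from the vacuum, without assuming analyticity in the string direction $e$. If these states span a direct sum of irreducible representations, with arbitrary helicities and multiplicities, they split orthogonally into a regular and a singular part. The regular part is analytic in $e$ and obeys the PCT and spin-statistics theorems. It is parametrized by holomorphic functions subject to an explicit, necessary and sufficient growth condition. The singular part is concentrated on $p\cdot e=0$. It vanishes if only finitely many helicities occur, so that the restriction $|h|\le\frac{j+k}2$ for fields of type $D^{(\frac j2,\frac k2)}$ then follows from the axioms alone. For every representation of infinite helicity singular fields exist, with either statistics, and we determine all of them. For continuous Pauli-Lubanski spectrum the splitting can fail, and we give a necessary and sufficient condition for it.
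\end{abstract}

\section{Introduction}

For point-localized fields with finitely many components, locality, covariance and positivity of the energy imply the PCT theorem and the connection between spin and statistics. A string-localized field $\phi(x,e)$ depends also on a space-like direction $e$. The spectrum condition gives analyticity in $x$ but says nothing about $e$, and analyticity in $e$ is what the corresponding arguments need.

Free string-localized fields were introduced by Mund, Schroer and Yngvason \cite{msy} on the basis of modular localization \cite{bgl}. Plaschke and Yngvason \cite{py} constructed them for all massless representations. For finite helicity $h$ they found the general form of the intertwiners for $D^{(\frac j2,\frac k2)}$ and the restriction $|h|\le\frac{j+k}2$, with analyticity in $e$ as an additional axiom. Explicit analytic intertwiners for infinite integer helicity are given in \cite{koehler,rehren}.

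In \cite{msy} analyticity is deduced from the Bisognano-Wichmann property. With a mass gap this property is a theorem \cite{mund}, and the massive bosonic intertwiners are analyzed on this basis in \cite{mo}. For mass zero it has been proved, in the setting of nets with cyclic wedge subspaces, for helicity zero \cite{morinelli} and for one pair $\pm h$ of integer helicities \cite{dm}. Half-integer helicity is named as an open problem in \cite{dm}.

In the present paper we remove the analyticity axiom and obtain a classification with necessary and sufficient conditions. The result is the Theorem in Section 3.5. It concerns the massless component of $\phi(x,e)\Omega$ and uses only the two-point function, so the field need not be free. It applies whenever the Pauli-Lubanski operator is bounded or has no absolutely continuous spectrum, in particular to every direct sum of irreducible representations.

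For any finite set of helicities, integer or half-integer, the analyticity axiom turns out to be redundant on the massless states. PCT symmetry, the spin-statistics connection and the one-particle Bisognano-Wichmann property follow. We also find the exact class of admissible coefficient functions, which is smaller than the class described in \cite{py} because of an infrared condition.

For infinite helicity the axiom is not redundant. Wigner's singular wave functions (see \cite{st}), which are not intertwiners in the sense of \cite{msy,rehren}, give fields that satisfy all the other axioms with either statistics. We show that these fields and their generalizations with derivatives and indices are the only exceptions.

The main step, in Section 3.2, is to separate two strings by a large null rotation. Locality then implies an analyticity property up to an error whose Fourier transform is absolutely continuous. Absolutely continuous spectrum is a real obstruction, as we show in Section 5.3. Whether a gap in an unbounded, absolutely continuous spectrum already excludes this obstruction is a question that we leave open.

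\section{String-Localized Quantum Fields}

\subsection{Definitions}

The group $G=SL(2,\C)$ acts on Minkowski space by $\underline x\mapsto A\underline xA^*$, where
\[
\underline x=\begin{pmatrix}x^0+x^3&x^1-ix^2\\x^1+ix^2&x^0-x^3\end{pmatrix}.\qquad\text{We put}\quad
n_z=\begin{pmatrix}1&z\\0&1\end{pmatrix},\quad m_\lambda=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\quad a_t=m_{e^{t/2}},
\]
and identify $z\in\C$ with $(z_1,z_2)\in\R^2$. The little group $\widetilde{E(2)}$ of $\hat p=(1,0,0,1)$ is generated by the $n_z$ and the rotations $m_\lambda$, $|\lambda|=1$. A \emph{wedge} is a set $W=BW_0$ with $B\in G$ and $W_0=\{x^3>|x^0|\}$. Its causal complement is $W'=-W$, and we write $\Lambda_W(t)=Ba_tB^{-1}$ and $R_W=Bm_iB^{-1}$. We call $W$ \emph{generic} if $\Lambda_W$ does not preserve the ray through $\hat p$. Two points of $H=\{e:e\cdot e=-1\}$ satisfy $e\cdot e'>-1$ if and only if $e\in W$, $e'\in W'$ for some wedge \cite[App.~A]{msy}. By a small perturbation $W$ can be taken generic.

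Let $(V,D)$ be a finite direct sum of representations $D^{(\frac j2,\frac k2)}$ with $D(-1)=\sigma\in\{\pm1\}$, and with a conjugation $v\mapsto\bar v$ that commutes with $D$. Let $\Gamma$ act as $(-1)^k$ on $D^{(\frac j2,\frac k2)}$. For Schwartz functions $g\in\mathcal S(H,V)$ we set
\[
(Ag)(e)=D(A)g(A^{-1}e),\qquad (Ig)(e)=\Gamma g(-e).
\]
The notation $g\Subset W$ means that $g$ has compact support in $W\cap H$. Constants $C,N$ and continuous seminorms $|g|$ may change from line to line. Scalar products are linear in the second argument.

A \emph{string-localized field} is an operator valued tempered distribution $\phi(f,g)$, $f\in\mathcal S(\R^4)$, $g\in\mathcal S(H,V)$, with $\phi(f,g)^*\supset\phi(\bar f,\bar g)$ and the following properties.
\begin{itemize}
\item \emph{Locality}: For a fixed sign $\eps$, $\phi(f,g)\phi(f',g')=\eps\,\phi(f',g')\phi(f,g)$ whenever $g\Subset W$, $g'\Subset W'$, and $f,f'$ have compact supports in $W+b$ and $W'+b$ for some $b\in\R^4$.
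\item \emph{Covariance}: $U(b,A)\phi(f,g)U(b,A)^{-1}=\phi(f(A^{-1}(\cdot-b)),Ag)$ with a unitary representation $U$.
\item \emph{Spectrum condition}: $U$ has positive energy, and there is an invariant vector $\Omega$ in the domain of the field.
\end{itemize}
These are the axioms of \cite{py} without analyticity, with locality expressed by wedges. A complex field of type $(j,k)$ is combined with its adjoint, so that $V=D^{(\frac j2,\frac k2)}\oplus D^{(\frac k2,\frac j2)}$.

\subsection{The Massless Part of a Field}

Let $\Psi(f,g)$ be the projection of $\phi(f,g)\Omega$ onto the momenta with $p\cdot p=0$, $p\neq0$. Let $\mathcal H_0$ be the closed span of these vectors. For test functions as in the locality axiom we claim that
\begin{equation}\label{loc}
\langle\Psi(f',g'),\Psi(f,g)\rangle=\eps\,\langle\Psi(\bar f,\bar g),\Psi(\bar f',\bar g')\rangle .
\end{equation}
This follows from the classical device of an extra coordinate. Replace $\Psi$ by $\phi\Omega$ and translate $f$ by $x$. The difference of the two sides becomes $\int e^{ipx}d\nu(p)$, where the complex measure $\nu$ has finite moments and is supported in $p\cdot p\ge0$. This function vanishes in a translate $W_1$ of $W$ that contains $0$. Hence
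\[
\int e^{ipx}\cos\big(y\sqrt{p\cdot p}\big)\,d\nu(p)
\]
is a smooth solution of the five-dimensional wave equation that vanishes to infinite order on $W_1\times\{0\}$. By Asgeirsson's theorem \cite[Ch.~VI]{ch}, a solution that vanishes to infinite order on a time-like segment vanishes in the double cone spanned by it. Here these double cones cover $W_1\times\R$. The mean over $y$ isolates the part of $\nu$ on $p\cdot p=0$, and the mean over large balls in $W_1$ gives $\nu(\{0\})=0$. This proves \eqref{loc}.

By Mackey's theorem $\mathcal H_0$ is induced from a unitary representation $d$ of $\widetilde{E(2)}$ on a space $\K$. Its elements are functions $\psi:G\to\K$ with $\psi(Bw)=d(w)^{-1}\psi(B)$, square integrable for the invariant measure $d\mu(p)$ in $p=B\hat p$. We write
\[
d(n_z)=e^{iK\cdot z},\qquad\kappa=|K| .
\]
Up to a constant factor, $\kappa^2$ is the Pauli-Lubanski operator.

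The vectors $\Psi(f,g)$ are smooth for $U$. By Sobolev's lemma they are smooth functions on $G$, and evaluation at $B=1$ is continuous in $(f,g)$. Covariance then gives
\begin{equation}\label{psi}
\Psi(f,g)(B)=\hat f(B\hat p)\,u(B^{-1}g),\qquad u(wg)=d(w)u(g)\quad\text{for }w\in\widetilde{E(2)},
\end{equation}
where $\hat f(p)=\int e^{ipx}f(x)dx$. A continuous map $u:\mathcal S(H,V)\to\K$ with the second property is called an \emph{intertwiner}. We write $u(g)=\int u(e)g(e)\,de$.

Conversely, an intertwiner defines a tempered distribution $\Psi$ by \eqref{psi} if and only if it satisfies the \emph{infrared condition}
\begin{equation}\label{ir}
g\mapsto u\ir(g):=\big(u(a_{-\log\omega}\,g)\big)_{0<\omega<1}\quad\text{is continuous into }L^2((0,1),\omega\,d\omega;\K).
\end{equation}
Indeed, for $B=Ra_{\log\omega}$ with $R\in SU(2)$ we have $d\mu\propto\omega\,d\omega\,dR$. Large $\omega$ is harmless since $u$ is tempered, and the integration over $R$ is removed by Sobolev's lemma.

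We call $u$ \emph{local} if \eqref{ir} and \eqref{loc} hold. Every local $u$ belongs to a free string-localized field, namely $a^*(\Psi(f,g))+a(\Psi(\bar f,\bar g))$ on the Bose ($\eps=1$) or Fermi ($\eps=-1$) Fock space. The task is therefore to classify the local intertwiners.

The \emph{conjugate} of $u$ is $u^c(g)=\overline{u(I\bar g)}$, with values in the conjugate Hilbert space. It is local if $u$ is, as one sees by applying \eqref{loc} to the reflected test functions.

\subsection{Locality in Terms of Intertwiners}

\begin{lemma}\label{wedge}
An intertwiner satisfying \eqref{ir} is local if and only if the following holds for all generic $W$ and all $g\Subset W$, $g'\Subset W'$. The function
\[
\Phi(t)=\langle u(\Lambda_W(t)g'),u(\Lambda_W(t)g)\rangle
\]
extends continuously to the strip $0\le\im t\le\pi$, is holomorphic inside and $O(e^{N|t|})$, and for real $t$
\begin{equation}\label{cross}
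\Phi(t+i\pi)=\eps\,\langle u(R_W\Lambda_W(t)\bar g),u(R_W\Lambda_W(t)\bar g')\rangle .
\end{equation}
The same equivalence holds with a bounded function $b(\kappa)$ inserted in all scalar products.
\end{lemma}

\begin{proof}
By covariance we may fix $W=W_0$ and let $p=B\hat p$ vary over the momenta with $p_\perp=(p^1,p^2)\ne0$. Put
\[
M(\vec p)=\langle u(B^{-1}g'),u(B^{-1}g)\rangle,\qquad\tilde M(\vec p)=\langle u(B^{-1}\bar g),u(B^{-1}\bar g')\rangle .
\]
Locality says that $\int d\mu(p)[e^{ipx}M-\eps e^{-ipx}\tilde M]$ vanishes in $W_0$. This is a solution of the wave equation, so it is equivalent that its Cauchy data at $x^0=0$ vanish for $x^3>0$. The Fourier transforms of the Cauchy data are multiples of
\[
M_1=\frac{M(\vec p)+\eps\tilde M(-\vec p)}2,\qquad M_2=\frac{M(\vec p)-\eps\tilde M(-\vec p)}{2|\vec p|}.
\]
For $p_\perp\neq0$ these functions are smooth, and their derivatives are polynomially bounded in $p^3$. By the Paley-Wiener theorem, locality means that for each $p_\perp\neq0$ they have polynomially bounded holomorphic extensions to $\im p^3<0$.

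Substitute $p^3=-|p_\perp|\sinh t$ and $|\vec p|=|p_\perp|\cosh t$. Then $M=M_1+|\vec p|M_2$ extends to the strip. The shift $t\to t+i\pi$ reverses the signs of $p^3$ and $|\vec p|$ and yields $\eps\tilde M(-p_\perp,p^3)$. This is \eqref{cross}. Conversely, \eqref{cross} gives
\[
M_1=\tfrac12\big(M(t)+M(i\pi-t)\big),\qquad M_2=\frac{M(t)-M(i\pi-t)}{2|p_\perp|\cosh t}.
\]
Both are holomorphic in the strip and invariant under $t\to i\pi-t$, hence holomorphic functions of $\sinh t$.
\end{proof}

\section{Intertwiners for Massless Quantum Fields}

\subsection{Construction}

Let $\T=\{e\in\C^4:e\cdot e=-1,\ \im e\in V_+\}$ and $Q(e)=(1+|e|)/(\im e)^2$, with the Minkowski square in the denominator. We use the following standard facts about a holomorphic, Hilbert space valued function $u$ on $\T$ with $\|u(e)\|\le CQ(e)^N$; see \cite[Thm.~A.2]{bm}, \cite[Sect.~3 and App.~A]{msy} and \cite[Sect.~2.2]{py}.
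\begin{itemize}
\item[(T1)] It has a distributional boundary value on $H$. This is tempered because $Q(Ae)\le C\|A\|^NQ(e)$.
\item[(T2)] If the boundary value vanishes on an open set, then $u=0$.
\item[(T3)] For $g\Subset W$ the function $u(\Lambda_W(t)g)$ extends continuously to $0\le\im t\le\pi$, is holomorphic inside and $O(e^{N|t|})$, and equals $u(R_W\Lambda_W(t)Ig)$ at $t+i\pi$. For $g\Subset W'$ the same holds in the lower strip, with the value $\sigma u(R_W\Lambda_W(t)Ig)$ at $t-i\pi$.
\end{itemize}
An intertwiner is called \emph{regular} if it is such a boundary value. This property passes to $u^c$.

For $e\in H$ we put $r=e^0+e^3$, $s=e^0-e^3=\hat p\cdot e$ and $e_\perp=(e^1,-e^2)$. Where $s\neq0$ we use the coordinates
\[
\eta=-1/s,\qquad z=e_\perp/s .
\]
Then $n_{z'}$ translates $z$ by $z'$, the boost $a_t$ multiplies $(\eta,z)$ by $e^t$, and $W_0\cap H=\{\eta>|z|\}$. For complex $e$, with $z\in\C^2$, one computes
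\begin{equation}\label{tube}
(\im e)^2=|s|^2\big((\im\eta)^2-|\im z|^2\big),\qquad\text{so that}\quad\T=\{\im\eta>|\im z|\}.
\end{equation}

Put $q(s)=(1+|s|^2)/\im s=q(\eta)$ on the upper half plane $\C_+$. A \emph{profile} is an expression $F=(1+\kappa)^NF_0$, where $F_0:\C_+\to\mathrm{Hom}(V,\K)$ is holomorphic and
\[
\|F_0(s)\|\le Cq(s)^N,\qquad F_0(s)D(m_\lambda)=d(m_\lambda)F_0(s)\quad\text{for }|\lambda|=1 .
\]
For bounded $\kappa$ the factor $(1+\kappa)^N$ can be omitted. Given a profile, we define on $\T$
\begin{equation}\label{uF}
u_F(e)=e^{i(K\cdot z+\kappa\eta)}\,F(s)\,D(n_z)^{-1}.
\end{equation}
The factor $e^{i\kappa\eta}$ is due to K\"ohler \cite{koehler}, see also \cite[Prop.~2.1]{rehren}.

With $\delta=\im\eta-|\im z|$ we have $\|(1+\kappa)^Ne^{i(K\cdot z+\kappa\eta)}\|\le C(1+\delta^{-1})^N$. Moreover $\delta\ge(\im e)^2/(2\im s)$ by \eqref{tube}, and $\im s\ge(\im e)^2/(2\im e^0)$. Thus $\delta^{-1}$, $q(s)$ and $|z|$ are bounded by a power of $Q(e)$. The intertwiner relation is immediate from \eqref{uF}, so $u_F$ is a regular intertwiner. By (T2), $F$ is determined by the restriction of $u_F$ to any open subset of $H$.

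\subsection{A Consequence of Locality}

We shall refer to the following strengthening of locality.
\begin{itemize}
\item[(L)] Equation \eqref{loc} remains true when any bounded Borel function $b(\kappa)$ is inserted in both scalar products.
\end{itemize}
If $\kappa$ is bounded, then (L) is automatic. Indeed, $\kappa^2$ is a real element of the enveloping algebra and acts on the test functions as a real differential operator. So (L) holds for polynomials in $\kappa^2$, hence for continuous $b$ by uniform approximation, and for Borel $b$ by bounded pointwise limits.

\begin{lemma}\label{key}
Let $u$ be local. Assume that $\kappa$ has no absolutely continuous spectrum or that \textup{(L)} holds. Then, for $g,g'\Subset W_0$ and $\gamma(t)=e^{-2t^2-2i\alpha t}$ with $\alpha\in\R$,
\begin{equation}\label{star}
\int\gamma(t)\langle u(a_{-t}g'),u(a_tg)\rangle\,dt=\eps\int\gamma(t+i\pi)\langle u(m_ia_t\bar g),u(m_i^{-1}a_{-t}\bar g')\rangle\,dt .
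\end{equation}
\end{lemma}

\begin{proof}
For $z\neq0$ consider the generic wedge $W_z=\left(\begin{smallmatrix}1&0\\1/z&1\end{smallmatrix}\right)W_0$ and the matrices
\[
A_z(\lambda)=\begin{pmatrix}\lambda&0\\(\lambda-\lambda^{-1})/z&\lambda^{-1}\end{pmatrix},\qquad\text{which satisfy}\quad A_z(\lambda)\,n_z=n_z\,A_{-z}(\lambda^{-1}).
\]
With $\lambda=e^{t/2}$ we have $\Lambda_{W_z}(t)=A_z(\lambda)$ and $R_{W_z}\Lambda_{W_z}(t)=A_z(i\lambda)$. The last relation therefore shows that $W_z'=n_zW_{-z}$. Since $W_z\to W_0$ as $|z|\to\infty$, we have $g\Subset W_z$ and $n_zg'\Subset W_z'$ for large $|z|$. For these $z$, Lemma \ref{wedge} and Cauchy's theorem give
\begin{multline}\label{starz}
\int\gamma(t)\big\langle u(A_{-z}(\lambda^{-1})g'),e^{-iK\cdot z}u(A_z(\lambda)g)\big\rangle dt\\
=\eps\int\gamma(t+i\pi)\big\langle u(A_z(i\lambda)\bar g),e^{iK\cdot z}u(A_{-z}((i\lambda)^{-1})\bar g')\big\rangle dt .
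\end{multline}
As $u$ is tempered, Taylor's formula in $1/z$ yields
\[
u(A_z(\lambda)g)=u(m_\lambda g)+\sum_{l=1,2}\frac{z_l}{|z|^2}\,\xi_l(t)+O(|z|^{-2}e^{N|t|}),\qquad\|\xi_l(t)\|\le Ce^{N|t|},
\]
and similarly for the other three vectors. By the spectral theorem, \eqref{starz} takes the form
\begin{equation}\label{nu}
\hat\nu_0(z)=\sum_{l=1,2}\frac{z_l}{|z|^2}\,\hat\nu_l(z)+O(|z|^{-2})\qquad(|z|\to\infty),
\end{equation}
where $\hat\nu_l(z)=\int e^{-ik\cdot z}d\nu_l(k)$ with finite complex measures $\nu_l$ on $\R^2$. Here $\hat\nu_0(z)$ is the difference of the two sides of \eqref{star} with $e^{\mp iK\cdot z}$ inserted. We have to show that $\nu_0(\R^2)=0$.

Regard \eqref{nu} as an identity on the whole plane. The remainder then lies in $L^1+L^2$. The Fourier transform of $z_l/|z|^2$ is a multiple of $k_l/|k|^2\in L^1+L^\infty$, and its convolution with a finite measure is locally integrable. Hence \emph{$\nu_0$ is absolutely continuous}. If $\kappa$ has no absolutely continuous spectrum, then $\nu_0$ is also carried by a set $\{|k|\in\Sigma\}$ with $\Sigma$ of Lebesgue measure zero. So $\nu_0=0$ in this case.

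If (L) holds, we can insert $b(\kappa)$ in \eqref{starz} and obtain, for large $|z|$,
\[
\Big|\int b(|k|)e^{-ik\cdot z}d\nu_0(k)\Big|\le C\|b\|_\infty|z|^{-1},
\]
with $C$ and the range of $z$ independent of $b$. Fix $\kappa_1$ and take $b(\kappa)=\kappa J_0(\kappa|z|)1_{[0,\kappa_1]}(\kappa)$, for which $\|b\|_\infty=O(|z|^{-1/2})$. Integrating over $R<|z|<2R$ and dividing by $R$ we get
\[
\int_{|k|\le\kappa_1}\Big(\frac{2\pi}R\int_R^{2R}|k|\rho\,J_0(|k|\rho)^2\,d\rho\Big)d\nu_0(k)=O(R^{-1/2}).
\]
The bracket is uniformly bounded and tends to $2$ for $k\ne0$. Since $\nu_0(\{0\})=0$, it follows that $\nu_0(\{|k|\le\kappa_1\})=0$. Now let $\kappa_1\to\infty$.
\end{proof}

\subsection{Uniqueness}

The next lemma holds for any unitary representation $d$ and does not use locality.

\begin{lemma}\label{half}
An intertwiner that satisfies \eqref{star} for all $g,g'\Subset W_0$ and all $\alpha$ coincides on $\{s<0\}$ with $u_F$ for a unique profile $F$.
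\end{lemma}

\begin{proof}
\emph{Continuation of the boosts.} For $g\Subset W_0$ let $\psi(t)=e^{-t^2}u(a_tg)$ and $\hat\psi(\alpha)=\int e^{-i\alpha t}\psi(t)dt$. Then
\[
\|\hat\psi(\alpha)\|^2=2\int d\tau\,e^{-2\tau^2}\int dt\,\gamma(t)\langle u(a_{-t}a_\tau g),u(a_ta_\tau g)\rangle .
\]
Since $|\gamma(t+i\pi)|=e^{2\pi^2-2t^2+2\pi\alpha}$, Eq.\ \eqref{star} gives $\|\hat\psi(\alpha)\|\le|g|\min(1,e^{\pi\alpha})$. By Fourier inversion $u(a_tg)$ extends holomorphically to $0<\im t<\pi$, with $\|u(a_{i\tau}g)\|\le|g|/\sin\tau$. Replacing $g$ by its real boosts we find
\begin{equation}\label{strip}
\|u(a_tg)\|\le|g|\,q(e^t)^N\qquad(0<\im t<\pi).
\end{equation}

\emph{Reduction to one variable.} Let $E_R$, $R\ge1$, be the spectral projection of $\kappa$ for $[0,R]$. On $\mathrm{Hom}(V,E_R\K)$ define commuting operators $\mathbf K_1,\mathbf K_2$ of norm $O(R)$ by $e^{i\mathbf K\cdot z}T=e^{iK\cdot z}TD(n_z)^{-1}$. On $\{\eta>0\}$ the intertwiner relation says that
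\[
E_Ru(\eta,z)=e^{i\mathbf K\cdot z}w_R(\eta)
\]
with a distribution $w_R$ that intertwines the rotations. Write $z=\eta\zeta$. Then $W_0\cap H=\{\eta>0,|\zeta|<1\}$, the invariant measure is $d\log\eta\,d^2\zeta$, and $a_t$ translates $\log\eta$. For $\chi$ supported in the open unit disc put
\[
Y_\chi(\eta)=\int\chi(\zeta)\,e^{i\eta\mathbf K\cdot\zeta}\,d^2\zeta\ w_R(\eta).
\]
Apply \eqref{strip} to $g=\varphi(\log\eta)\chi(\zeta)v$, with $\varphi$ supported in $(-1,1)$. The seminorm is bounded by $C\|\varphi\|_{C^n}\|\chi\|_{C^n}\|v\|$ for some $n$. So every convolution of $Y_\chi(e^t)$ with such a $\varphi$ of class $C^n$ extends to the strip. The Dirac measure can be written as $\varphi_1^{(n+2)}+\varphi_2$ with two such functions. By Cauchy's estimates, $Y_\chi$ itself extends holomorphically to $\C_+$, and
\[
\|Y_\chi(\eta)\|\le C\|\chi\|_{C^n}\,q(\eta)^N
\]
with constants independent of $R$ and $\chi$.

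\emph{Growth.} Given $\eta\in\C_+$, put $\delta=c/(R(1+|\eta|))$ with a small constant $c$. Let $\chi\ge0$ be a bump function of integral $1$ and radius $\delta$, centered at a point $\zeta_0$ with $|\zeta_0|\le1-2\delta$. For $|\eta'|\le2|\eta|$ we then have
\[
\int\chi(\zeta)e^{i\eta'\mathbf K\cdot\zeta}d^2\zeta=e^{i\eta'\mathbf K\cdot\zeta_0}(1+X),\qquad\|X\|\le\tfrac12 .
\]
Hence $w_R$ extends holomorphically to $\C_+$, and $\|e^{i\eta\mathbf K\cdot\zeta_0}w_R(\eta)\|\le C(Rq(\eta))^N$. Moving $\zeta_0$ by $2\delta$ costs a bounded factor, and $D(n_z)$ is a polynomial in $z$. Therefore
\[
\|e^{i\eta K\cdot\zeta}w_R(\eta)\|\le C(Rq(\eta))^N\qquad\text{for }|\zeta|=1 .
\]
For $O(Rq(\eta))$ equally spaced unit vectors $\zeta_l$ and all $|k|\le R$ we have $e^{2|k|\im\eta}\le C\sum_le^{-2k\cdot\zeta_l\im\eta}$. By the spectral theorem,
\[
\|e^{-i\kappa\eta}w_R(\eta)\|\le C(Rq(\eta))^N .
\]
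The $w_R$ are compatible for different $R$. Summation over dyadic intervals of $\kappa$ gives a profile $F$ with $E_RF(s)=e^{-i\kappa\eta}w_R(\eta)$, and $u=u_F$ on $\{\eta>0\}$.
\end{proof}

\subsection{The infrared condition}

Write $D(a_t)=e^{tL}$, and use the Hilbert-Schmidt norm on $\mathrm{Hom}(V,\K)$. For a profile $F$ we consider the condition that, for some $N$,
\begin{equation}\label{irF}
\int_{\C_+}\Big\|\Big(1+\frac\kappa{|s|}\Big)^{-N}F(s)\,|s|^{-L}\Big\|^2\Big(\frac{\im s}{|s|(1+|s|)}\Big)^Nd^2s<\infty .
\end{equation}

\begin{lemma}\label{infrared}
If $u$ satisfies \eqref{ir} and \eqref{star}, then the profile of Lemma \ref{half} satisfies \eqref{irF}. Conversely, \eqref{irF} implies that $u_F$ satisfies \eqref{ir} and that $u_F\ir$ is regular.
\end{lemma}

\begin{proof}
The map $u\ir$ is an intertwiner for the representation $w\mapsto d(a_{-\log\omega}wa_{\log\omega})$ on the space in \eqref{ir}. In this representation $K$ is replaced by $K/\omega$. By \eqref{uF}, $u_F\ir$ has the form \eqref{uF} with
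\[
F\ir(s)(\omega)=F(\omega s)\,\omega^{-L}.
\]
If $u$ satisfies \eqref{ir} and \eqref{star}, then integration over $\omega$ shows that $u\ir$ satisfies \eqref{star}. By Lemma \ref{half} and uniqueness, $F\ir$ is then a profile. Conversely, if $F\ir$ is a profile, then $u_F\ir$ is regular and in particular tempered. It remains to show that \eqref{irF} is equivalent to the profile bound for $F\ir$, namely
\begin{equation}\label{ray}
\int_0^1\big\|(1+\kappa/\omega)^{-N}F(\omega s)\,\omega^{-L}\big\|^2\omega\,d\omega\le Cq(s)^N\quad\text{for some }N .
\end{equation}
The part $|s|>1$ of \eqref{irF} is finite for every profile if $N$ is large. The part $|s|<1$ follows from \eqref{ray} at $s=e^{i\theta}$ by integration against $\sin^N\theta\,d\theta$.

For the converse, bound the integrand of \eqref{ray} by its mean over the disc $|s'-s|<\frac12\im s$, and substitute $s''=\omega s'$. For fixed $s''$, the variable $\omega$ ranges over a set on which $\int d\omega/\omega\le\log3$. The weights in \eqref{ray} and \eqref{irF} then differ by at most a power of $q(s)$.
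\end{proof}

\subsection{The general structure of the intertwiners}

\begin{theorem}
Let $u$ be the intertwiner of the massless part of a string-localized field. Assume that $\kappa$ has no absolutely continuous spectrum, as is the case if $\mathcal H_0$ is a direct sum of irreducible representations, or that $\kappa$ is bounded. Then $\K=\K_r\oplus\K_s$ with invariant subspaces, and $u=u_r\oplus u_s$ with the following properties.
\begin{enumerate}
\item[(a)] $u_r=u_F$ for a unique profile $F$, which satisfies \eqref{irF}. If $u_r\ne0$, then $\eps=\sigma$, and there is an anti-unitary operator $\vartheta$ on $\K_r$, commuting with $d$, such that
\begin{equation}\label{pct}
\vartheta F(s)v=F(-\bar s)\,\Gamma\bar v .
\end{equation}
\item[(b)] $u_s$ satisfies \eqref{ir} and is supported in $\{s=0\}$, and $\langle u_s(e')v',u_s(e)v\rangle=0$ for $e\cdot e'>-1$.
\end{enumerate}
Conversely, every intertwiner of this form belongs to a free string-localized field. If nothing is assumed about $\kappa$, a local intertwiner has this form if and only if \textup{(L)} holds.
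\end{theorem}

\begin{proof}
Assume that $\kappa$ has no absolutely continuous spectrum or that (L) holds. The latter includes the case of bounded $\kappa$. We apply Lemmas \ref{key} and \ref{half} to $u$ and to $u^c$. This gives regular intertwiners $u^-=u_F$ and $u^+$ that coincide with $u$ on $\{s<0\}$ and on $\{s>0\}$ respectively. By Lemma \ref{infrared}, $F$ satisfies \eqref{irF}.

\emph{The two intertwiners agree.} Put $P(g',g)=\langle u(g'),u(g)\rangle$ and $P_{\pm\pm}(g',g)=\langle u^\pm(g'),u^\pm(g)\rangle$, with independent signs. Let $W$ be generic, $g\Subset W$ and $g'\Subset W'$. Evaluated on $(\Lambda_W(t)g',\Lambda_W(t)g)$, all five forms extend to the strip $0\le\im t\le\pi$, by Lemma \ref{wedge} and (T3).

As $t\to\pm\infty$ we have $\hat p\cdot\Lambda_W(t)e\to\pm\infty$, locally uniformly in $e\in W$. The signs are opposite for $e\in W'$. So $P$ agrees with $P_{-+}$ for large positive $t$ and with $P_{+-}$ for large negative $t$. By analyticity all three agree for all $t$. Thus, as distributions,
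\[
P=P_{-+}=P_{+-}\qquad\text{on }\{e\cdot e'>-1\}.
\]
This set contains open subsets on which $s,s'>0$, and there $P=P_{++}$. It also contains open subsets on which $s,s'<0$, and there $P=P_{--}$. By (T2), applied in each variable, the four kernels $P_{\pm\pm}$ coincide on $H\times H$. Hence $\|u^+(g)-u^-(g)\|^2=0$. We put $u_r=u^+=u^-$ and $u_s=u-u_r$. Then $u_s$ is supported in $\{s=0\}$, and
\begin{equation}\label{gram}
\langle u(e')v',u(e)v\rangle=\langle u_r(e')v',u_r(e)v\rangle\qquad\text{for }e\cdot e'>-1 .
\end{equation}

\emph{Orthogonality.} Where $e\cdot e'>-1$ and $s\neq0$, Eq.\ \eqref{gram} reads $\langle u_s(e')v',u_r(e)v\rangle=0$. For $e'$ near any given point this holds on an open set of $e$, hence for all $e$ by (T2). So the ranges of $u_r$ and $u_s$ are orthogonal. Their closures are $\K_r$ and $\K_s$. Now (b) follows from \eqref{gram} and $\|u_s(g)\|\le\|u(g)\|$.

\emph{PCT and statistics.} We continue the boosts as in \cite[Sect.~2.2]{py}. By \eqref{gram}, $u_r$ satisfies \eqref{cross}. Computing the left side of \eqref{cross} with (T3), we see that this is equivalent to
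\begin{equation}\label{pct2}
\langle u_r(Ig'),u_r(Ig)\rangle=\sigma\eps\,\langle u_r(\bar g),u_r(\bar g')\rangle
\end{equation}
for $g\Subset W$, $g'\Subset W'$. In each variable the two sides are boundary values from the same tuboid. So \eqref{pct2} holds for all $g,g'$. Taking $g=g'$ gives $\eps=\sigma$ unless $u_r=0$. Then $\vartheta u_r(g)=u_r(I\bar g)$ defines an anti-unitary operator that commutes with $d$. On $\T$ this relation reads $\vartheta u_r(e)v=u_r(-\bar e)\Gamma\bar v$. By \eqref{uF} it is equivalent to \eqref{pct}.

\emph{The converse.} Property (a) implies \eqref{ir} by Lemma \ref{infrared}. It also implies \eqref{pct2}, and hence locality by (T3) and Lemma \ref{wedge}. For an intertwiner as in (b), both sides of \eqref{loc} vanish.

Finally, (a) and (b) imply (L). For $b\ge0$ the profile $b(\kappa)^{1/2}F$ again satisfies \eqref{irF} and \eqref{pct}, which settles the regular part. On $\{s=s'=0\}$ the condition $e\cdot e'>-1$ means $e_\perp\neq e_\perp'$, and it is preserved when $n_z$ acts on $e$ alone. So the kernel in (b) still vanishes after insertion of $e^{iK\cdot z}$, and therefore
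\begin{equation}\label{insert}
\langle u_s(e')v',b(K)u_s(e)v\rangle=0\qquad\text{for }e\cdot e'>-1
\end{equation}
for every bounded Borel function $b$ on $\R^2$.
\end{proof}

Equation \eqref{pct} is no restriction on a complex field of type $(j,k)$. An intertwiner on $D^{(\frac j2,\frac k2)}$ can always be extended to the adjoint components by its conjugate $u^c$, with values in an orthogonal copy of $\overline\K$.

\subsection{Analyticity and the Bisognano-Wichmann Property}

Under the hypotheses of the Theorem, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $u_s=0$.
\item[(ii)] The distributions $e\mapsto\Psi(f,e)$ are boundary values of holomorphic functions on $\T$ bounded by $CQ(e)^N$.
\item[(iii)] The vectors $\Psi(f,g)$ with $g\Subset W$ are total in $\mathcal H_0$.
\end{enumerate}
Indeed, (i) implies (ii) because $u_F$ and $u_F\ir$ are regular, and (ii) implies (iii) by (T2). If (iii) holds, then by (b) the singular part of $\Psi(f',g')$ vanishes for $g'\Subset W'$, and covariance gives (i). Statement (ii) is the analyticity axiom of \cite{py} for the massless part.

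If these statements hold, put $(\Theta\psi)(B)=\vartheta\psi(B)$. Let $f$ have compact support in $W$, and let $g\Subset W$. Continuing the boost in $x$ and $e$ as in (T3), we obtain
\[
U(\Lambda_W(i\pi))\Psi(f,g)=U(R_W)\,\Theta\,\Psi(\bar f,\bar g).
\]
These vectors $\Psi(f,g)$ span a dense, boost invariant subspace, which is therefore a core for the positive operator $U(\Lambda_W(i\pi))$. Hence this operator is the modulus of the closure of $\Psi(f,g)\mapsto\Psi(\bar f,\bar g)$. This is the Bisognano-Wichmann property on $\mathcal H_0$.

\section{The Case of Finite Helicity}

Let $\kappa=0$, so that $\K$ is a direct sum of representations $m_{e^{i\theta/2}}\mapsto e^{ih\theta}$ with $(-1)^{2h}=\sigma$. We first show that \emph{$u_s=0$ unless all but finitely many of these helicities occur}.

Near $\{s=0\}$ use the coordinates $(r,s,\theta)$, where $\theta$ is the polar angle of $e_\perp$. Let $v$ be an eigenvector of the rotations, and let $g_n=\varphi(r,s)e^{in\theta}v$. The vectors $u_s(g_n)$ have definite, distinct helicities. Hence the form $\langle u_s(\varphi\chi'v),u_s(\varphi\chi v)\rangle$ on functions of $\theta$ is a convolution whose Fourier coefficients are proportional to $\|u_s(g_n)\|^2$. By (b) the convolution kernel is supported at $\theta=0$. So $\|u_s(g_n)\|^2$ is a polynomial in $n$. If $u_s\ne0$, one of these polynomials is nonzero and has only finitely many roots. This proves the claim.

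The exception does occur. For a vector field and $\K=L^2(S^1)$, the intertwiner $u(g)(\theta)=\int\hat p\cdot g(r,0,\theta)\,dr$ satisfies (b).

Suppose now that infinitely many helicities are absent. The space $D^{(\frac j2,\frac k2)}$ has a weight basis $v_{\mu\mu'}$, with $|\mu|\le\frac j2$ and $|\mu'|\le\frac k2$. The rotation weight of $v_{\mu\mu'}$ is $\mu-\mu'$, and $Lv_{\mu\mu'}=(\mu+\mu')v_{\mu\mu'}$. By the Theorem, each component of helicity $h$ has the profile
\[
F(s)v_{\mu\mu'}=\begin{cases}s^{\mu+\mu'}f_{\mu\mu'}(s),&\mu-\mu'=h,\\0,&\text{otherwise.}\end{cases}
\]
The functions $f=f_{\mu\mu'}$ are holomorphic on $\C_+$ and satisfy
\begin{equation}\label{bergman}
\int_{\C_+}|f(s)|^2\Big(\frac{\im s}{|s|(1+|s|)}\Big)^Nd^2s<\infty\quad\text{for some }N .
\end{equation}
By the mean value inequality, \eqref{bergman} includes the bound required of a profile. So every such choice of functions defines a field.

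Summing up, helicity $h$ is possible if and only if $\frac{j+k}2-|h|$ is a non-negative integer. There are then $\min\{j,k,\frac{j+k}2-|h|\}+1$ free functions. This is the count of \cite[Sect.~3.1]{py}, now obtained without an analyticity assumption or a free field ansatz. Condition \eqref{bergman} is stronger than the growth conditions stated there. For example, $f(s)=s^\alpha$ is admissible if and only if $\operatorname{Re}\alpha>-1$. The potentials of \cite[Sect.~4.1]{py} correspond to constant $f$, and they admit no further factor $(p\cdot e+i0)^{-1}$.

\section{The Case of Infinite Helicity}

\subsection{Regular Fields}

Suppose that the components of type $(j,k)$ of a field as in the Theorem generate an irreducible representation with $\kappa>0$. It is induced from the character $n_z\mapsto e^{i\kappa z_1}$, $-1\mapsto\sigma$, on a space of functions on the circle $|K|=\kappa$. By Schur's lemma the intertwiner of these components is either regular or supported in $\{s=0\}$.

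The infrared condition is now automatic. Indeed, $u(a_{-\log\omega}n_zg)=e^{iK\cdot z/\omega}u(a_{-\log\omega}g)$. Applying the Laplacian in $z$ repeatedly shows that $u(a_{-\log\omega}g)$ vanishes faster than any power of $\omega$ as $\omega\to0$. Likewise \eqref{irF} holds for every profile.

Each helicity with $(-1)^{2h}=\sigma$ occurs once in the representation. So the regular fields are given by \eqref{uF} with $(j+1)(k+1)$ arbitrary holomorphic functions bounded by a power of $q(s)$, one for each $v_{\mu\mu'}$. This holds for integer and half-integer helicities alike.

\subsection{Singular Fields}

The simplest singular intertwiners are, for a scalar field,
\begin{equation}\label{wigner}
u_\pm(g)(\nu)=\int e^{\pm i\kappa r/2}\,g(r,\,s=0,\,e_\perp=\pm\nu)\,dr,\qquad\nu=K/\kappa\in S^1 .
\end{equation}
They are intertwiners because $n_z$ acts on $\{s=0\}$ by $r\mapsto r+2z\cdot e_\perp$. Clearly each of them satisfies (b). Thus each defines a nonzero string-localized scalar field, with Bose or with Fermi statistics, that is not analytic in $e$. These fields are local for a degenerate reason: their two-point functions vanish for space-like separated directions.

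We now determine all singular intertwiners. Evaluation at $K=(\kappa,0)$ identifies intertwiners with tempered $V^*$-valued distributions $T$ on $H$ such that
\[
T(n_ze)=T(e)\,e^{i\mathbf k\cdot z},\qquad e^{i\mathbf k\cdot z}:=e^{i\kappa z_1}D(n_z)^{-1}.
\]
Here $\mathbf k_1-\kappa$ and $\mathbf k_2$ are commuting nilpotent matrices. Let $\nu=(\cos\theta,\sin\theta)$ and $\nu'=d\nu/d\theta$, and let $e(s,\theta)$ be the point with $r=0$ and $e_\perp=\nu$. We parametrize a neighborhood of $\{s=0\}$ by $n_{t\nu}e(s,\theta)$, with $1+st>0$. Since $z=(t+1/s)\nu$, the generators of $n_z$ in the directions $\nu$ and $\nu'$ are $\partial_t$ and $s(1+st)^{-1}\partial_\theta$. The condition on $T$ is therefore equivalent to
\[
T=y(s,\theta)\,e^{it\,\mathbf k\cdot\nu},\qquad s\,\partial_\theta y=i\,y\,\mathbf k\cdot\nu' .
\]
If $T$ is supported in $\{s=0\}$, then $y$ is a finite sum $\sum_n\delta^{(n)}(s)y_n(\theta)$, and the equation becomes
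\begin{equation}\label{rec}
y_n\,\mathbf k\cdot\nu'=i(n+1)\,\partial_\theta y_{n+1}.
\end{equation}
Every finite solution of \eqref{rec} gives a tempered $T$, since the dependence on $t$ is polynomially bounded.

We have $\mathbf k\cdot\nu'=-(\mathbf k\cdot\mathbf k)^{1/2}\sin(\theta-\boldsymbol\theta)$, where $\boldsymbol\theta=\arctan(\mathbf k_2\mathbf k_1^{-1})$ is nilpotent. The shift of $\theta$ by $\boldsymbol\theta$ is a finite Taylor series. It preserves supports and the total mass at each isolated point of the support, and it reduces \eqref{rec} to division by $\sin\theta$. Descending in $n$, we find that $y_n$ is supported in $\{0,\pi\}$. It is determined by $y_{n+1}$ and by its total masses $c_n^+,c_n^-\in V^*$ at these two points, which can be prescribed freely. So the intertwiners supported in $\{s=0\}$ correspond bijectively to pairs of finite sequences $(c_n^+)$, $(c_n^-)$.

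Write $u=u_++u_-$ accordingly. The value of $u_\pm(g)$ at $K=\kappa\nu$ depends only on $g$ near the line $\{s=0,\ e_\perp=\pm\nu\}$. Hence $u_+$ and $u_-$ each satisfy (b). Conversely, assume that $u$ satisfies (b). Let $g$ and $g'$ be supported near $e_\perp=\nu$ and $e_\perp=-\nu$ respectively. Taking for $b$ in \eqref{insert} the characteristic function of $\{k\cdot\nu>0\}$ gives $\langle u_-(g'),u_+(g)\rangle=0$. For directions that are not opposite, this holds by the support property. So the ranges of $u_+$ and $u_-$ are orthogonal, and by irreducibility one of them is zero.

The nonzero fields of type $(j,k)$ for an irreducible representation of infinite helicity thus form exactly three families. The first consists of the regular fields of Section 5.1, which have the normal statistics. The other two are singular, are labelled by an arbitrary finite sequence $(c_n^+)$ or $(c_n^-)$, and admit either statistics.

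\subsection{Continuous Pauli-Lubanski Spectrum}

The hypothesis on $\kappa$ in the Theorem cannot be dropped. Following the idea of \cite{streater} and \cite{lmr}, we form a tensor product with a unitary representation of the Lorentz group. Let $\Psi_0(x)$ be the one-particle vector of the free massless scalar field, and put
\[
\Psi(x,e)=\Psi_0(x)\otimes\Psi_0(-e),
\]
where the translations act on the first factor only. Here $u(e)=\Psi_0(-e)$, which is well defined as a boundary value from $-\T$. The spectrum of $\kappa$ is absolutely continuous and fills $[0,\infty)$.

Equation \eqref{loc} holds with $\eps=1$, because $x-x'$ and $e-e'$ are both space-like for the supports in question. By (T2), no nonzero component of $u$ is supported in $\{s=0\}$. If $u$ were regular, it would be real analytic by the edge-of-the-wedge theorem. But $\langle u(e'),u(e)\rangle$ is proportional to $(1+e\cdot e')^{-1}$ for $e\cdot e'>-1$, and this is unbounded near the diagonal. So the splitting of the Theorem fails for this field.

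\begin{thebibliography}{99}
\bibitem{py} M. Plaschke, J. Yngvason, \emph{Massless, string localized quantum fields for any helicity}, J. Math. Phys. \textbf{53} (2012) 042301, arXiv:1111.5164.
\bibitem{msy} J. Mund, B. Schroer, J. Yngvason, \emph{String-localized quantum fields and modular localization}, Commun. Math. Phys. \textbf{268} (2006) 621.
\bibitem{bgl} R. Brunetti, D. Guido, R. Longo, \emph{Modular localization and Wigner particles}, Rev. Math. Phys. \textbf{14} (2002) 759.
\bibitem{koehler} C. K\"ohler, \emph{On the localization properties of quantum fields with zero mass and infinite spin}, Dissertation, Universit\"at Wien, 2015.
\bibitem{rehren} K.-H. Rehren, \emph{Pauli-Lubanski limit and stress-energy tensor for infinite-spin fields}, arXiv:1709.04858.
\bibitem{mund} J. Mund, \emph{The Bisognano-Wichmann theorem for massive theories}, Ann. Henri Poincar\'e \textbf{2} (2001) 907.
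\bibitem{mo} J. Mund, E. T. de Oliveira, \emph{String-localized free vector and tensor potentials for massive particles with any spin: I. Bosons}, arXiv:1609.01667.
\bibitem{morinelli} V. Morinelli, \emph{The Bisognano-Wichmann property on nets of standard subspaces, some sufficient conditions}, arXiv:1703.06831.
\bibitem{dm} W. Dybalski, V. Morinelli, \emph{The Bisognano-Wichmann property for asymptotically complete massless QFT}, arXiv:1909.12809.
\bibitem{st} P. Schuster, N. Toro, \emph{On the theory of continuous-spin particles: wavefunctions and soft-factor scattering amplitudes}, arXiv:1302.1198.
\bibitem{ch} R. Courant, D. Hilbert, \emph{Methods of Mathematical Physics}, Vol. II, Interscience, 1962.
\bibitem{bm} J. Bros, U. Moschella, \emph{Two-point functions and quantum fields in de Sitter universe}, Rev. Math. Phys. \textbf{8} (1996) 327.
\bibitem{streater} R. F. Streater, \emph{Local fields with the wrong connection between spin and statistics}, Commun. Math. Phys. \textbf{5} (1967) 88.
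\bibitem{lmr} R. Longo, V. Morinelli, K.-H. Rehren, \emph{Where infinite spin particles are localizable}, Commun. Math. Phys. \textbf{345} (2016) 587.
\end{thebibliography}

\end{document}
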